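\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\adj}{\operatorname{adj}}

\title{\textbf{Generalized Spectral Characterization of Graphs:\\
Certification and Reconstruction}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is DGS if its spectrum and the spectrum of its complement together
determine it up to isomorphism. Xiang recently proved that almost all graphs are
DGS. We make this theorem effective. We give an arithmetic criterion for being
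DGS that is checked in deterministic polynomial time, with no integer
factorization, and that almost all graphs satisfy. We also show that almost every
graph on $n$ vertices can be computed from its generalized spectrum in randomized
time $2^{n/2+o(n)}$, and in polynomial time given an oracle that finds an
orthonormal basis of a rotated copy of $\Z^n$. The proofs rest on a new,
efficiently computable invariant of the generalized spectrum, which is bounded in
probability for a random graph.
\end{abstract}

\section{Introduction}

All graphs in this paper are simple. Let $G$ have $n$ vertices and adjacency
matrix $A$. Its \emph{generalized spectrum} is the pair formed by the
characteristic polynomials of $G$ and of its complement. We call $G$ \emph{DGS}
if this pair determines $G$ up to isomorphism. Write $e$ for the all-one vector
and $W=[e,Ae,\dots,A^{n-1}e]$ for the \emph{walk-matrix}.

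Proving that a given graph is determined by spectral data is usually difficult;
see \cite{DH}. Wang and Xu \cite{WX} showed that for the generalized spectrum
this can often be done through the arithmetic of $W$. In \cite{W13}, Wang studied
the family $\mathcal F_n$ of graphs for which $2^{-\lfloor n/2\rfloor}\det W$ is
odd and square-free, and in \cite{W17} he proved that its members are DGS. The
hope expressed in \cite{W13} was for a simple test that applies to a positive
proportion of all graphs. Whether $\mathcal F_n$ has positive density is still
unknown; see \cite{LVW} for related conjectures. Moreover, no polynomial-time
test for square-freeness is known. The later criteria \cite{WWZ,GWW} and the
algorithms for finding cospectral mates \cite{WW,VW} also work prime by prime,
with primes that divide very large integers.

Xiang \cite{X} has now proved that almost all graphs are DGS. Two questions
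remain. Can one efficiently \emph{prove} that a given typical graph is DGS? And
how does one \emph{find} the graph from its generalized spectrum? We attach a
positive integer $\kappa(G)$ to every graph with $\det W\ne0$ and obtain the
following answers.

\begin{enumerate}
\item There is a family of DGS graphs which contains almost all graphs and is
recognized in deterministic polynomial time (Theorem \ref{density}).
\item For every graph with $\det W\neq0$, all graphs with the same generalized
spectrum can be listed in time $\kappa^{O(\log\kappa)}n^{O(1)}$ (Theorem
\ref{criterion}). For a random graph, $\kappa$ is bounded in probability
(Theorem \ref{tail}).
\item Almost every graph can be recovered from its generalized spectrum in
randomized time $2^{n/2+o(n)}$, whereas exhaustive search examines
$2^{(1/2-o(1))n^2}$ graphs. The only step that is not polynomial is finding an
orthonormal basis of a lattice isometric to $\Z^n$ (Theorem \ref{recon}).
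\end{enumerate}

The closest earlier work is \cite{X}. We assume none of its results, and Xiang's
theorem follows from ours, but several of our ideas appear there. These are
Seidel switching combined with the size of a discriminant, vertex deletion for
large eigenspaces, lifting to characteristic zero, the ring of Section 8 and the
role of its chain-ring factors, and bounds in probability at the small primes.
The Fourier method of Section 4 goes back to Wood \cite{Wo}; see also \cite{NW}.
What is new is the invariant $\kappa$, its tail bound, and the algorithms. A
single counting argument, Lemma \ref{good}, takes the place of the inverse
Littlewood--Offord theory and the study of rational factors in \cite{X}.

Section 2 collects the facts we need, and Section 3 gives the criterion.
Sections 4--7 show that it almost always applies, treating $p>2$ and $p=2$
separately. Section 8 deals with reconstruction, and Section 9 lists open
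problems.

\section{Preliminaries}

A graph is \emph{controllable} if $\det W\neq0$. Let $\mathcal Q_G$ be the set of
rational orthogonal matrices $Q$ such that $Qe=e$ and $Q^TAQ$ is the adjacency
matrix of a graph.

\begin{theorem}[Wang and Xu \cite{WX}]\label{wx}
Let $G$ be controllable. The graphs with the generalized spectrum of $G$ are
exactly those with adjacency matrix $Q^TAQ$ for some $Q\in\mathcal Q_G$. The
graph $G$ is DGS if and only if $\mathcal Q_G$ consists of permutation matrices.
\end{theorem}

Put $J=ee^T$ and
\[
f(t)=\det(tI-A),\qquad g(t)=e^T\adj(tI-A)e,\qquad
\delta(t)=\tfrac12\bigl(f(t^2)-f(t)^2\bigr).
\]
All three lie in $\Z[t]$. The characteristic polynomial of $A-J$ is $f+g$, so the
generalized spectrum carries the same information as $(f,g)$.

A maximal ideal of $\Z[t]$ has the form $\m=(p,\psi)$, where $p$ is prime and
$\psi$ is irreducible modulo $p$. We write $d$ for the degree of $\psi$ modulo
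$p$, $q=p^d$ for the \emph{norm} of $\m$, $F$ for the field $\Z[t]/\m$, and
$\lambda$ for the image of $t$ in $F$. There are at most $q/d$ maximal ideals of
norm $q$. A finite $\Z[t]$-module $H$ is the direct sum of its $\m$-primary parts
$H_\m$.

Let $t$ act as $A$ on $X=\Z^n/W\Z^n$. If $H$ is an abelian group and $z\in H^n$,
put $(Az)_i=\sum_j a_{ij}z_j$. When $H$ is a module, recording the images $z_i$
of the standard basis vectors $e_i$ identifies the homomorphisms $X\to H$ with
the solutions of
\begin{equation}\label{hom}
Az=tz,\qquad z_1+\dots+z_n=0 .
\end{equation}
If $G$ is controllable, then $X$ is finite, and its character group is the module
\[
Y=\{v\in\Q^n: W^Tv\in\Z^n\}/\Z^n .
\]
In particular $|X_\m|=|Y_\m|$. Since $J$ acts as zero on $Y$, both $f$ and $g$
annihilate $Y$.

Hermite and Smith normal forms are computable in polynomial time \cite{KB}. So
are, therefore, sums, intersections and duals of lattices, and kernels and images
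of maps between finite abelian groups. We need one more algorithm.

\begin{theorem}[Bennett, Ganju, Peetathawatchai and Stephens-Davidowitz
\cite{BGPS}; see also \cite{Du}]\label{zlip}
Given a Gram matrix, of bit size $n^{O(1)}$, of a lattice isometric to $\Z^n$, a
randomized algorithm finds a unit vector of the lattice with high probability in
time $2^{n/2+o(n)}$.
\end{theorem}

Repeating this in orthogonal complements gives an orthonormal basis.

A \emph{random graph} is uniformly distributed on the graphs with vertex set
$\{1,\dots,n\}$. The letters $c,C$ denote positive absolute constants that may
change from line to line. In probabilistic statements $n$ is large.

\section{A criterion that needs no factorization}

Call a maximal ideal $\m=(p,\psi)$ \emph{critical} if
\[
f,g,f',g'\in\m\quad(p>2),\qquad\qquad f,g,\delta\in\m\quad(p=2).
\]
For odd $p$ this asks for a common multiple root of $f$ and $f+g$, as in
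\cite{WWZ,GWW}. For $p=2$ it is a form of Dedekind's criterion. For controllable
$G$ define
\[
\Gamma(G)=\bigoplus_{\m\ \text{critical}}Y_\m\ \subset\ \Q^n/\Z^n,\qquad
\kappa(G)=|\Gamma(G)| ,
\]
and let $\Lambda\subset\Q^n$ be the preimage of $\Gamma(G)$. Distances are
Euclidean. Our three results on this group are as follows.

\begin{theorem}\label{criterion}
Let $G$ be controllable and $\kappa=\kappa(G)$.

(a) The lattice $\Lambda$ and the number $\kappa$ can be computed in
deterministic polynomial time.

(b) Every column of every $Q\in\mathcal Q_G$ lies in $\Lambda$. Hence $G$ is DGS
if every non-zero element of $\Gamma(G)$ is at distance more than $1$ from
$\Z^n$.

(c) All graphs with the generalized spectrum of $G$ can be listed, up to
isomorphism, in deterministic time $\kappa^{O(\log\kappa)}n^{O(1)}$.
\end{theorem}

\begin{theorem}\label{tail}
Let $G$ be a random graph and $2\le K\le\exp(n^{1/8})$. With probability at least
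$1-C\exp(-c(\log K)^{1/6})$, the graph $G$ is controllable and $\kappa(G)\le K$.
\end{theorem}

Let $\mathcal D_n$ be the family of controllable graphs on $n$ vertices such that
$\kappa(G)\le n$ and every non-zero element of $\Gamma(G)$ is at distance more
than $1$ from $\Z^n$.

\begin{theorem}\label{density}
Every graph in $\mathcal D_n$ is DGS, and membership of $\mathcal D_n$ can be
decided in deterministic polynomial time. The family $\mathcal D_n$ contains all
but a fraction $C\exp(-c(\log n)^{1/6})$ of the graphs on $n$ vertices.
\end{theorem}

The last two theorems are proved in Section 7. For the first we need a lemma and
an observation about $p=2$.

Let $\m=(2,\psi)$ contain $f$. Let $\mathcal O$ be the unramified extension of
$\Z_2$ with residue field $F$, and let $\tau\in\mathcal O$ be the Teichm\"uller
lift of $\lambda$. Write $f(\tau)=2\alpha$. The Frobenius automorphism sends
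$\tau$ to $\tau^2$, so $\delta(\tau)\equiv\alpha^2\pmod 2$. Thus
\begin{equation}\label{four}
\delta\in\m\iff f(\tau)\equiv0\pmod 4 .
\end{equation}

\begin{lemma}\label{dvr}
Suppose that $\m$ contains $f$ and $g$ and is not critical. Then for some
$h\in\{f,f+g\}$ the localization of $\Z[t]/(h)$ at $\m$ is a discrete valuation
ring.
\end{lemma}

\begin{proof}
The ring $\Z[t]_\m$ is regular of dimension two, so it suffices to find such an
$h$ outside $\m^2$. If $h\in\m^2$, then $h'\in\m$. This settles the case $p>2$.
If $p=2$ and $f\in\m^2$, then $4\mid f(\tau)$, and $\m$ is critical by
\eqref{four}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
(a) Write $|\det W|=2^ab$ with $b$ odd, and put $k=\lceil\log_2|\det W|\rceil$,
so that $k=O(n^2\log n)$. An element of $\Z[t]$ acts invertibly on $X_\m$ if it
lies outside $\m$. Otherwise its $k$-th power annihilates $X_\m$. The dual
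lattice $\Lambda^*$ is the preimage in $\Z^n$ of the sum of the non-critical
parts of $X$. Therefore
\begin{equation}\label{formula}
\Lambda^*=\bigl(W\Z^n+b\Z^n+f'(A)^k\Z^n+g'(A)^k\Z^n\bigr)\cap
\bigl(W\Z^n+2^a\Z^n+\delta(A)^k\Z^n\bigr).
\end{equation}
This is computable in polynomial time, and $\kappa=[\Z^n:\Lambda^*]$.

(b) Put $L=\Z^n$ and $L'=Q\Z^n$. Both lattices are self-dual and contain $e$, and
both are preserved by $A$ and by $J$. Hence $L'\supset W\Z^n$, and by duality
$T=(L+L')/L$ is a submodule of $Y$.

Suppose that $T_\m\ne0$ for a non-critical $\m$. Then $f,g\in\m$. Take $h$ as in
Lemma \ref{dvr}, and let $t$ act on $\Q^n$ as the matrix $A$ or $A-J$ whose
characteristic polynomial is $h$. This does not change the action on $T$. The
vector $e$ is cyclic for either matrix, so $\Q^n$ is free of rank one over
$\Q[t]/(h)$.

The ring $\Z_p[t]/(h)$ is a product of local rings. Its idempotents act as
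symmetric matrices, so they split $L\otimes\Z_p$ and $L'\otimes\Z_p$
orthogonally. The two summands at $\m$ are lattices over a discrete valuation
ring in the same one-dimensional space, so one contains the other. Both are
self-dual, so they are equal. This contradicts $T_\m\neq0$. Hence
$L'\subset\Lambda$.

The columns of $Q$ are unit vectors. Under the distance hypothesis they must
therefore be integral. Then $Q$ is a permutation matrix, and Theorem \ref{wx}
applies.

(c) By (b) and duality, $L'/\Lambda^*$ is a subgroup of order $\kappa$ in the
group $\Lambda/\Lambda^*$ of order $\kappa^2$. It has at most $\log_2\kappa$
generators, so there are at most $\kappa^{2\log_2\kappa}$ candidates for $L'$.

A unit vector has at most four coordinates of absolute value at least $1/2$, and
its other coordinates are determined by its class modulo $\Z^n$. So the unit
vectors of $\Lambda$ can be listed in time $\kappa n^{O(1)}$. For each candidate,
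check whether its unit vectors give an orthonormal basis, whether the signs can
be chosen so that $Qe=e$, and whether $Q^TAQ$ is an adjacency matrix. The matrix
$Q$ is determined by $Q^TAQ$, since it maps the new walk-matrix to $W$. Thus
different lattices give non-isomorphic graphs.
\end{proof}

\section{Quotients of $X$ for a random graph}

Characters of a finite abelian group $H$ take values in $\R/\Z$ and form a group
$\widehat H$. Write $\|\theta\|$ for the distance from $\theta$ to $\Z$, and put
$\omega(\theta)=\exp(2\pi i\theta)$. A non-zero character takes the values of a
cyclic group of order at least $2$ equally often. Hence
\begin{equation}\label{half}
|\{x\in H:\|\chi(x)\|\le 1/10\}|\le |H|/2\qquad(\chi\ne0).
\end{equation}
Call $z\in H^n$ \emph{spread} if, for each $\chi\neq0$, at least $n/100$ indices
$i$ satisfy $\|\chi(z_i)\|>1/10$.

Call a graph \emph{good} if the following holds for all $H$ with
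$|H|\le\exp(n^{1/3})$, all $B\in\operatorname{End}H$ and all $h\in H$: whenever
$z_1,\dots,z_n$ generate $H$ and
\begin{equation}\label{aff}
(Az)_i=Bz_i+h\qquad(1\le i\le n),
\end{equation}
the vector $z$ is spread.

\begin{lemma}\label{good}
A random graph is good with probability at least $1-\exp(-cn)$.
\end{lemma}

\begin{proof}
We bound the expected number of solutions $z$ that generate $H$ and are not
spread. There are $\exp(O(n^{2/3}))$ choices for $H,B,h$ and the offending
character $\chi$; fix them. Some $\ell=\lceil\log_2|H|\rceil$ entries of $z$
generate $H$. At the cost of a factor $n^\ell$, we may assume that these are the
first $\ell$. Fix also a set $I$ of $\lfloor n/100\rfloor$ indices outside which
$\|\chi(z_i)\|\le1/10$. There are at most $\exp(0.06n)$ such sets.

Let $\nu_k$ be the law of $\sum_{j\le k}\eta_jz_j$, where the $\eta_j$ are
independent and equal $0,1,-1$ with probabilities $\frac34,\frac18,\frac18$.
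Since $\frac34+\frac14\cos2\pi\theta\ge|\cos\pi\theta|$, the Fourier transform of
$\nu_k$ is non-negative, and Fourier inversion gives
\[
\Pr\Bigl(\sum_{j<k}a_{kj}z_j=x\Bigr)\le\nu_{k-1}(0)\qquad(x\in H).
\]
Expose the rows of $A$ in the order $n,n-1,\dots,1$. We see that a fixed $z$
satisfies \eqref{aff} with probability at most $\prod_{k=1}^n\nu_{k-1}(0)$.

Let $P_k=\{x:\nu_{k-1}(x)\ge0.99\,\nu_{k-1}(0)\}$. This set depends only on
$z_1,\dots,z_{k-1}$. We have
\[
\nu_k(0)=\tfrac34\nu_{k-1}(0)+\tfrac14\nu_{k-1}(z_k),\qquad
|H|^{-1}\le\nu_k(0)\le\nu_{k-1}(0).
\]
So $z_k\notin P_k$ for at most $400\log|H|$ indices $k$. Let $E$ consist of these
indices and $1,\dots,\ell$. Then $|E|=O(n^{1/3})$, and we may fix $E$ at the cost
of a factor $\exp(O(n^{2/3}))$.

We claim that for $k>\ell$, with $\nu=\nu_{k-1}$ and $P=P_k$,
\begin{equation}\label{dich}
|P|\,\nu(0)\le0.9\qquad\text{or}\qquad |H|\,\nu(0)\le1/0.96 .
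\end{equation}
Suppose that $|P|\nu(0)>0.9$. The identity
\[
\nu(0)-\nu(x)=\frac1{2|H|}\sum_{\xi\in\widehat H}\widehat\nu(\xi)\,
|1-\omega(\xi(x))|^2
\]
shows that $\sqrt{\nu(0)-\nu(x)}$ is even and subadditive in $x$. Thus
$\nu\ge0.96\,\nu(0)$ on $H_0=P-P$, and so $|H_0|<\frac32|P|$.

As Freiman observed, this makes $H_0$ a subgroup. Indeed, for $x=a-b$ with
$a,b\in P$,
\[
|P\cap(P+x)|=|(P-a)\cap(P-b)|\ge2|P|-|H_0|>|P|/2 .
\]
So for $x,y\in H_0$ the sets $P+x$ and $P+y$ meet, and $x-y\in H_0$.

Now $\nu(H_0)\ge\nu(P)>3/4$. If some $z_j$ with $j<k$ were outside $H_0$, then
conditioning on all steps except $\eta_j$ would give $\nu(H_0)\le3/4$. Hence
$H_0$ contains $z_1,\dots,z_\ell$, so $H_0=H$, and \eqref{dich} follows.

Finally, sum $\prod_k\nu_{k-1}(0)$ over $z_n$, then over $z_{n-1}$, and so on. An
index in $E$ contributes a factor at most $|H|$. An index in $I\setminus E$
contributes at most $|P_k|\nu_{k-1}(0)\le2$. Any other index contributes at most
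$0.9$, by \eqref{dich} and \eqref{half}. The expected number of solutions is thus
at most
\[
\exp\bigl(0.06n+O(n^{2/3})\bigr)\,2^{0.01n}\,0.9^{0.99n}\le\exp(-cn).\qedhere
\]
\end{proof}

From now on $M=\exp(n^{1/8})$. A \emph{skew form} on $H$ is a bi-additive map
$\sigma:H\times H\to\R/\Z$ with $\sigma(x,y)=-\sigma(y,x)$. If $|H|\le M$, there
are at most $\exp(O(n^{1/4}))$ of them.

\begin{lemma}\label{fourier}
Let $|H|\le M$, let $z\in H^n$ be spread, and let $b\in H^n$. Then
\[
\Pr(Az=b)=|H|^{-n}\Bigl(\sum_{\sigma\text{ skew}}
\omega\Bigl(-\sum_i\sigma(z_i,b_i)\Bigr)+O(\exp(-cn))\Bigr).
\]
\end{lemma}

\begin{proof}
For $w\in\widehat H^n$ put $r_{ij}=w_i(z_j)+w_j(z_i)$ and
$\mathcal E(w)=\sum_{i<j}\|r_{ij}\|^2$. Fourier inversion gives
\[
|H|^n\Pr(Az=b)=\sum_w\omega\Bigl(-\sum_iw_i(b_i)\Bigr)
\prod_{i<j}\frac{1+\omega(r_{ij})}2 ,
\]
and the term of $w$ has modulus at most $\exp(-2\mathcal E(w))$. For a skew form
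$\sigma$ define $w^\sigma_i=\sigma(z_i,\cdot)$. These vectors are distinct, have
all $r_{ij}=0$, and give the main term. The terms with $\mathcal E(w)>n^{3/2}$
contribute at most $M^n\exp(-2n^{3/2})$ in total.

Let $\mathcal E(w)\le n^{3/2}$. Call $i$ \emph{light} if
$\sum_{j\ne i}\|r_{ij}\|^2\le n^{2/3}$. At most $2n^{5/6}$ indices are not light.
We show that $w$ agrees with some $w^\sigma$ at all light indices.

Consider the homomorphism
\[
\Psi:H\times\widehat H\to(\R/\Z)^n,\qquad
\Psi(x,\chi)=\bigl(\chi(z_j)+w_j(x)\bigr)_j .
\]
For light $i$, the point $\Psi(z_i,w_i)$ is within $n^{1/3}+1$ of zero. For
$\chi\ne0$, the point $\Psi(0,\chi)$ is at distance at least $\sqrt n/100$ from
zero. Consequently, if a signed sum of at most $n^{1/7}$ elements $z_i$ with
light indices vanishes, then the same signed sum of the $w_i$ vanishes.

Every $x\in H$ is a sum of $O(n^{1/8})$ elements $z_i$ with light indices. To see
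this, take the random walk that either stays put or adds $z_i$ for a random light
$i$, each with probability $1/2$. Since $z$ is spread, its non-trivial Fourier
coefficients have modulus at most $1-c$. So it has full support after
$O(\log|H|)$ steps.

It follows that $z_i\mapsto w_i$, for light $i$, extends to a homomorphism
$H\to\widehat H$. View it as a bi-additive map $\sigma$, and put
$\beta(x,y)=\sigma(x,y)+\sigma(y,x)$. For light $i$, the sum of
$\|\beta(z_i,z_j)\|^2$ over light $j$ is at most $n^{2/3}+1$. As $z$ is spread,
$\beta(z_i,\cdot)=0$. Hence $\beta=0$, and $\sigma$ is skew.

So $w=w^\sigma+w'$, where $w'$ has a support $U$ of size $s\le2n^{5/6}$. Moreover
\[
\mathcal E(w)=\mathcal E(w')\ge\sum_{i\in U}\sum_{j\notin U}\|w'_i(z_j)\|^2\ge csn .
\]
The terms with $w'\ne0$ therefore contribute at most
$\exp(O(n^{1/4}))\sum_{s\ge1}(nM)^s\exp(-csn)$, which is $O(\exp(-cn))$.
\end{proof}

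For a finite $\Z[t]$-module $H$, let $s(H)$ be the number of skew forms with
$\sigma(tx,y)=\sigma(x,ty)$.

\begin{lemma}\label{moment}
If $|H|\le M$, then the expected number of spread solutions of \eqref{hom} is
$s(H)/|H|+O(\exp(-cn))$. Consequently
\begin{equation}\label{quot}
\Pr(G\text{ is good and }H\text{ is a quotient of }X)\le
\frac{s(H)}{|H|\,|\Aut H|}+O(\exp(-cn)).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{fourier} with $b=tz$, and detect $\sum z_i=0$ by characters. By
\eqref{half} and the Chernoff bound, only a fraction $\exp(-cn)$ of $H^n$ is not
spread, so we may extend the sum to all $z$. Up to $O(\exp(-cn))$, the
expectation is
\[
\frac1{|H|}\sum_{\sigma\text{ skew}}\ \sum_{\chi\in\widehat H}
\Bigl(\E_{x\in H}\,\omega\bigl(\chi(x)-\sigma(x,tx)\bigr)\Bigr)^n .
\]
The polarization of $\sigma(x,tx)$ is $\sigma(x,ty)-\sigma(tx,y)$. If it is
non-zero, its radical is a proper subgroup, so the inner average has squared
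modulus at most $1/2$. If it is zero, then $\sigma(x,tx)$ is a character, so the
inner average is $1$ for one $\chi$ and $0$ for the others. This proves the first
claim. For a good graph every surjection $X\to H$ is spread, and one surjection
gives $|\Aut H|$ of them.
\end{proof}

On a cyclic module $H$, viewed as a quotient ring of $\Z[t]$, the forms counted
by $s(H)$ are $\chi(xy)$ with $2\chi=0$. On $F^k$ such a form is determined by
the characters $a\mapsto\sigma(ae_i,e_j)$ of $F$ with $i\le j$. Thus
\begin{equation}\label{svals}
s(H)=|H/2H|\quad(H\text{ cyclic}),\qquad s(F^k)\le q^{k(k+1)/2}.
\end{equation}

\section{Excluding large critical ideals for $p>2$}

Put $m=\lfloor n^{1/20}\rfloor$. This section proves the following.

\begin{theorem}\label{odd}
Let $y\ge3$. With probability $1-O(y^{-1/2}+n^52^{-m})$, a random graph is
controllable and has no critical ideal of odd norm greater than $y$.
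\end{theorem}

A subspace is \emph{isotropic} if $z^Tz'=0$ for all its vectors $z,z'$. Let $T$
be a symmetric matrix over a field, with eigenvalue $\mu$. The derivative of its
characteristic polynomial at $\mu$ is the trace of $\adj(\mu I-T)$. This adjugate
is zero if the eigenspace has dimension at least two. It is a non-zero multiple
of $zz^T$ if $z$ spans the eigenspace. Hence
\begin{equation}\label{mult}
\begin{gathered}
\mu\text{ is a multiple root}\iff\\
\text{its eigenspace has dimension at least $2$ or is an isotropic line.}
\end{gathered}
\end{equation}

\begin{lemma}\label{E0}
Let $\m$ be critical with $p>2$, and let
$E_0=\{z\in F^n:Az=\lambda z,\ e^Tz=0\}$. Then $\dim E_0\ge2$, or $E_0$ is an
isotropic line.
\end{lemma}

\begin{proof}
The element $\lambda$ is a multiple root for both $A$ and $A-J$, and $E_0$ is the
part of either eigenspace that is orthogonal to $e$. If $z_1$ and $z_2$ lie in
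these two eigenspaces, then
\[
0=z_1^T(A-J-\lambda I)z_2=-(e^Tz_1)(e^Tz_2).
\]
So one of the eigenspaces equals $E_0$. Now use \eqref{mult}.
\end{proof}

The \emph{Seidel matrix} of a graph is $S=J-I-2A$.

\begin{lemma}\label{LO}
Let $S$ be the Seidel matrix of a good graph of order $n'\in\{n-2,n-1,n\}$. Let
$z$ be an eigenvector of $S$ over a field of characteristic other than $2$.
Suppose that the entries of $z$ generate an additive group with more than
$\sqrt M$ elements. Then $\Pr(x^Tz=0)\le2^{-m}$ for uniformly random
$x\in\{\pm1\}^{n'}$.
\end{lemma}

\begin{proof}
Choose a maximal set $I$ of indices such that the subset sums of
$(z_i)_{i\in I}$ are distinct. If $|I|\ge m$, conditioning on the signs outside
$I$ proves the bound. We show that $|I|<m$ is impossible.

By maximality, each $z_j$ with $j\notin I$ equals $\sum_{i\in I}u_{ji}z_i$ with
$u_{ji}\in\{0,\pm1\}$. Let $U_0$ be the lattice spanned by the vectors
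$e_j-\sum_iu_{ji}e_i$, and put $U=\sum_{k\ge0}S^kU_0$. Then $U$ is orthogonal to
$z$. So $\Z^{n'}/U$ maps onto the group generated by the entries of $z$. It is
also a quotient of $\Z^{n'}/U_0\cong\Z^I$.

Suppose that $\Z^{n'}/U$ is finite. The ranks of the partial sums defining $U$
increase strictly until they stabilize, so $\sum_{k\le m}S^kU_0$ already has full
rank. Its image in $\Z^I$ is spanned by vectors with entries at most $n^{m+1}$ in
absolute value. Hence $|\Z^{n'}/U|\le(mn^{m+1})^m<\sqrt M$, a contradiction.

Otherwise $\Z^{n'}/U$ modulo torsion is $\Z^r$ with $1\le r<m$. Reduce it modulo
the odd number $(10m)^m+1$. We get a group $H$ of odd order, with
$(10m)^m<|H|\le M$, on which $S$ acts. Let $z'_i\in H$ be the image of $e_i$.
Since $2$ is invertible on $H$, the vector $z'$ satisfies an equation
\eqref{aff}. So $z'$ is spread.

By the pigeonhole principle, some difference $\chi\ne0$ of two characters has
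$\|\chi(z'_i)\|\le1/(10m)$ for all $i\in I$. Each $z'_j$ is a
$\{0,\pm1\}$-combination of these $z_i'$, so $\|\chi(z'_j)\|\le1/10$ for all $j$.
This is again a contradiction.
\end{proof}

The lemma applies to real eigenvectors. It also applies to eigenvectors over a
finite field of odd order $q>\sqrt M$ that is generated by the eigenvalue, since
their entries then generate the whole field additively.

We produce random sign vectors in two ways, both used in \cite{X}.

\emph{Switching.} Let $S_0$ be the Seidel matrix of a random graph, let $x$ be an
independent uniform sign vector, and put $\Sigma=\operatorname{diag}(x)$. Then
$S=\Sigma S_0\Sigma$ has the same law as $S_0$. Multiplication by $\Sigma$ is an
isometry taking eigenspaces of $S$ to those of $S_0$, and $e$ to $x$.

\emph{Deletion.} Let $E$ be the $\mu$-eigenspace of $S$, and let $v$ be a
coordinate that does not vanish on $E$. Let $S_v$ be $S$ without row and column
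$v$, and let $x$ be the deleted column without its diagonal entry. If
$S_vz'=\mu z'$, extend $z'$ by a zero. Then $(S-\mu I)z'=(x^Tz')e_v$, and pairing
with $E$ gives $x^Tz'=0$. So the $\mu$-eigenspace of $S_v$ is
$\{z\in E:z_v=0\}$, and it is orthogonal to $x$. For each fixed $v$, the column
$x$ is independent of $S_v$.

\begin{proof}[Proof of Theorem \ref{odd}]
We first recover controllability and simplicity of the spectrum, which are due to
\cite{OT} and \cite{TV}. If $S$ has a multiple real eigenvalue, then for some $v$
a whole eigenspace of $S_v$ is orthogonal to the deleted column. By Lemmas
\ref{good} and \ref{LO}, this has probability $O(n^22^{-m})$. The same bound
holds in order $n-1$.

By switching, if the spectrum is simple, some eigenvector of $S$ is orthogonal to
$e$ with probability $O(n2^{-m})$. Outside these events $e$ is cyclic for $S$,
and hence for $A$. We may now assume that $G$ and its vertex-deleted subgraphs
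are good and have simple Seidel spectrum, at a cost of $O(n^32^{-m})$.

\emph{Norms $y<q\le\sqrt M$.} If $\m$ is critical, then $F$ is a quotient of $X$
by Lemma \ref{E0}. By \eqref{quot} and \eqref{svals}, this has probability at
most $1/(q(q-1))+O(\exp(-cn))$. Summing over the ideals with $d\ge2$ gives
$O(y^{-1/2}+\exp(-cn))$.

Let $d=1$. If $\dim E_0\ge2$, then $\F_p^2$ is a quotient of $X$, which has
probability $O(p^{-3}+\exp(-cn))$. Otherwise there are $p-1$ spread solutions of
$Az=\lambda z$ with $\sum z_i=\sum z_i^2=0$. By the evaluation of Gauss sums, at
most $2p^{n-2}$ vectors satisfy the last two equations. The only skew form on
$\F_p$ is zero, so each spread vector is a solution with probability $O(p^{-n})$
by Lemma \ref{fourier}. This case therefore has probability $O(p^{-3})$. Summing
over $\lambda\in\F_p$ and $p>y$ gives $O(y^{-1}+\exp(-cn))$.

\emph{Norms $q>\sqrt M$.} A Seidel matrix of order at most $n$ with simple
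spectrum has a non-zero discriminant, of size at most $(2n)^{n^2}$. So there are
at most $n^4$ pairs consisting of a prime $p$ and a repeated irreducible factor
of its characteristic polynomial modulo $p$. Call these its \emph{candidates}.

Let $\m$ be critical. The element $\mu=-1-2\lambda$ generates $F$. If $E$ is the
$\mu$-eigenspace of $S$, then $E_0=E\cap e^\perp$.

Suppose that $\dim E\ge3$ or that $E$ is an isotropic plane. By deletion and
\eqref{mult}, the minimal polynomial of $\mu$ gives a candidate of some $S_v$,
and its eigenspace is orthogonal to the deleted column. Fix one eigenvector for
each candidate of $S_v$. Lemma \ref{LO} bounds the probability by $n^52^{-m}$.

In the remaining case $\dim E\le2$ and $E$ contains at most two isotropic lines.
By Lemma \ref{E0} and \eqref{mult}, $\mu$ gives a candidate of $S$, and $e$ is
orthogonal to $E$ or to one of those lines. Now switch. For each candidate of
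$S_0$, the vector $x$ must be orthogonal to one of at most three eigenvectors
chosen in advance. This has probability at most $3n^42^{-m}$.
\end{proof}

\section{The case $p=2$}

Switching is not available here, but $A$ is a uniformly random alternating matrix
over $\F_2$, so we can count directly.

\begin{theorem}\label{two}
Let $y\ge3$. A random graph has a critical ideal of even norm greater than $y$
with probability $O(y^{-1/2}+n^32^{-n/2})$.
\end{theorem}

Fix $\m=(2,\psi)$ with $d\ge2$, so that $\lambda\ne0$. If $Az=\lambda z$ over
$F$, then $\lambda z^Tz=z^TAz=0$. Hence $z^Tz=0$ and $e^Tz=0$. Put
\[
\Phi(z)=\sum_{i<j}(a_{ij}+\lambda)z_iz_j .
\]

\begin{lemma}\label{phi}
If $\m$ is critical, then some non-zero $z\in F^n$ has $Az=\lambda z$ and
$\Phi(z)=0$.
\end{lemma}

\begin{proof}
The polar form of $\Phi$ is $z^T(A+\lambda I+\lambda J)z'$, which vanishes on the
eigenspace. So $\Phi$ is the square of a linear form there, and it has a
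non-trivial zero if the dimension is at least two.

If the dimension is one, the Smith form of $\tau I-A$ over $\mathcal O$ has
exactly one non-unit diagonal entry. By \eqref{four}, that entry is divisible by
$4$. So $(A-\tau I)z\equiv0\pmod4$ for some $z\in\mathcal O^n$ with
$z\not\equiv0\pmod 2$. Then
\[
0\equiv z^T(A-\tau I)z=2\sum_{i<j}(a_{ij}+\tau)z_iz_j-\tau(e^Tz)^2\pmod 4 .
\]
As $e^Tz$ is divisible by $2$, the reduction of $z$ satisfies $\Phi=0$.
\end{proof}

To $z\in F^n$ attach the space
$Z=\{(\Tr_{F/\F_2}(\xi z_i))_i:\xi\in F\}\subset\F_2^n$. If $z$ is a
$\lambda$-eigenvector, its $d$ Galois conjugates are isotropic eigenvectors for
distinct eigenvalues, and they span $Z\otimes F$. So $Z$ is isotropic of
dimension $d$, and $d\le n/2$. Call $z$ \emph{admissible} if $Z$ is isotropic of
dimension $d$. After fixing a basis of $F$, admissible vectors correspond to
ordered bases $(u_1,\dots,u_d)$ of such spaces. Put $\rho=nd-d(d+1)/2$.

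\begin{lemma}\label{lin}
If $z$ is admissible, then $\Pr(Az=\lambda z)\le2^{-\rho}$. If in addition $Z$
has no vector of weight two, then
$\Pr(Az=\lambda z,\ \Phi(z)=0)\le2^{-\rho-d/2}$.
\end{lemma}

\begin{proof}
The equation $Az=\lambda z$ prescribes $A$ on $Z$. The alternating matrices that
vanish on $Z$ form a space of codimension $\binom n2-\binom{n-d}2=\rho$. This
proves the first bound.

That space is spanned by the matrices $vw^T+wv^T$ with $v,w\in Z^\perp$. Adding
such a matrix to $A$ changes $\Phi(z)$ by $(\sum_iv_iw_iz_i)^2$. So, given
$Az=\lambda z$, the value $\Phi(z)$ is uniform on a set of size $2^d/|Z_0|$,
where
\[
Z_0=\{u\in Z:\ u*Z^\perp\subset Z\}
\]
and $*$ is the coordinatewise product.

Since $Z\subset Z^\perp$, the space $Z_0$ is closed under $*$. It therefore has a
basis of vectors with disjoint supports. Let $u$ be a basis vector, with support
$U$. The definition of $Z_0$ and the inclusion $Z\subset Z^\perp$ give
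$u*Z^\perp=Z\cap\F_2^U$. The two sides are also orthogonal complements of each
other in $\F_2^U$. Thus $Z\cap\F_2^U$ has dimension $|U|/2$, which is at least
$2$ because $|U|\ne2$. Hence $\dim Z_0\le d/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
We count admissible vectors. The vector $u_k$ must be orthogonal to
$e,u_1,\dots,u_{k-1}$. This leaves at most $2^{n-k}$ choices while $e$ is outside
the span of the earlier vectors, and at most twice as many afterwards. There are
at most $2^{k-1}$ choices of $u_k$ that bring $e$ into the span. So the total is
at most
\[
2^\rho\Bigl(1+\sum_{k\le d}2^{k+d-n-1}\Bigr)\le2^{\rho+1}.
\]
If $u_1$ is a prescribed vector of weight two, the same count gives
$2^{\rho+2-n}$. So at most $\binom n2 2^d\,2^{\rho+2-n}$ admissible vectors have
a vector of weight two in $Z$.

By Lemma \ref{lin}, the expected number of vectors as in Lemma \ref{phi} is at
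most $2^{1-d/2}+n^22^{1-n/2}$. One such vector gives $2^d-1$ by scaling, and
there are at most $2^d-1$ ideals of norm $2^d$. So the same quantity bounds the
probability of a critical ideal of norm $2^d$. Sum over $\log_2y<d\le n/2$.
\end{proof}

\section{The small ideals and the density of $\mathcal D_n$}

One further count is needed. Let $N$ be a power of a prime $p$. For an $r\times r$
matrix $B$ over $\Z/N$, let $H_B$ be the module $(\Z/N)^r$ on which $t$ acts as
$B$.

\begin{lemma}\label{free}
We have $\sum_Bs(H_B)\le16^rN^{r^2}$.
\end{lemma}

\begin{proof}
The sum counts pairs $(\Theta,B)$ of matrices such that $\Theta$ and $\Theta B$
are both skew-symmetric. Let the column space of $\Theta$ be
$\Omega\cong\bigoplus_{i\le r}\Z/d_i$, with $d_1\ge\dots\ge d_r\ge1$. We have
$|\Aut\Omega|\ge2^{-r}|\operatorname{End}\Omega|=2^{-r}\prod d_i^{2i-1}$. So the
number of subgroups of this type is at most
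\[
|\Omega|^r/|\Aut\Omega|\le2^r\prod d_i^{\,r-2i+1}.
\]
Fix $\Omega$, and change basis so that $\Omega=\bigoplus(N/d_i)\Z/N\Z$. There are
at most $2^r\prod d_i^{\,i-1}$ skew-symmetric matrices with columns in $\Omega$.
For uniformly random $B$, the matrix $\Theta B$ is uniform among all matrices
with columns in $\Omega$. So it is skew-symmetric with probability at most
$2^r\prod d_i^{-(r-i+1)}$. The product of the three bounds is
$8^r\prod d_i^{-1}$, and the sum of $\prod d_i^{-1}$ over all types is at most
$2^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tail}]
Define $u$ by $\log K=5184u^6$, and put $y=\exp(u)$. Then $u\le n^{1/48}$. By
enlarging $C$ we may assume that $u$ is large. By Lemma \ref{good} and Theorems
\ref{odd} and \ref{two}, with probability $1-O(y^{-1/2})$ the graph is good and
controllable, and all critical ideals have norm at most $y$. We work on this
event. Below we use $\exp(O(u^5))$ modules, each of order at most $M$, so the
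error terms from Lemma \ref{moment} add up to $O(\exp(-cn))$.

\emph{The number of components.} Put $j=\lceil u\rceil$. If $X_\m\ne0$ for $j$
ideals of norm at most $y$, then the sum of their residue fields is a cyclic
quotient of $X$. Put $w_\m=1/(q(q-1))$ for odd $q$ and $w_\m=1/(q-1)$ for even
$q$. By Mertens' estimate, the sum of $w_\m$ over the ideals of norm at most $y$
is $O(\log u)$. By \eqref{quot} and \eqref{svals}, the event has probability at
most $(C\log u)^j/j!+O(\exp(-cn))=O(y^{-1})$.

\emph{Their ranks.} There are at most $y^2$ ideals of norm $q\le y$. For each,
choose $k$ with $y^3\le q^k\le y^4$. By \eqref{quot} and \eqref{svals}, each of
$F^k$ and $\F_p[t]/(\psi^k)$ is a quotient of $X$ with probability
$O(q^{-k})=O(y^{-3})$. If neither is a quotient, then $X_\m/pX_\m$ is a sum of
fewer than $k$ cyclic modules, each of dimension less than $kd$. Now $kd\le6u$.
So, outside an event of probability $O(y^{-1})$, each such $X_\m$ has rank at
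most $R=36u^2$ as an abelian group.

\emph{Their exponents.} For each prime $p\le y$, choose $N=p^h$ with
$y^3\le N\le y^4$. A quotient module of $X$ with underlying group $(\Z/N)^r$
gives $|GL_r(\Z/N)|\ge N^{r^2}/4$ pairs consisting of a matrix $B$ and a
surjection $X\to H_B$. By Lemmas \ref{moment} and \ref{free}, such a quotient
exists for some $r\le R$ with probability at most
$\sum_{r\geq1}4(16/N)^r+O(\exp(-cn))$. Summing over $p$ gives $O(y^{-1})$.

Suppose that there is no such quotient. Let the cyclic factors of the group
$X_\m$ have orders $p^{k_1}\ge p^{k_2}\ge\cdots$, continued by $1$'s. If
$k_r-k_{r+1}\ge h$, then $p^{k_{r+1}}X_\m/Np^{k_{r+1}}X_\m$ is a quotient module
of $X$ with group $(\Z/N)^r$. So all these differences are less than $h$, and
\[
\log|X_\m|\le R^2\log N\le5184u^5 .
\]
At most $u$ critical ideals have $X_\m\ne0$. Hence
$\log\kappa\le5184u^6=\log K$, outside an event of probability $O(\exp(-u/2))$.
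\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
The first assertion is Theorem \ref{criterion}(b). To test membership, compute
$\Lambda$ by \eqref{formula}. If $\kappa\le n$, list the elements of $\Gamma(G)$
and find their distances from $\Z^n$ by rounding each coordinate.

Now let $G$ be good and controllable, with $\kappa\le\exp(n^{1/3})$. The module
$H=\Z^n/\Lambda^*$ is a quotient of $X$ of order $\kappa$, so the images $z_i$ of
the $e_i$ form a spread vector. An element $v\in\Gamma(G)$ is the character of
$H$ with values $v_i$ at the $z_i$. If $v\ne0$, its distance from $\Z^n$ is
therefore at least $\sqrt n/100>1$. Apply Lemma \ref{good}, and Theorem
\ref{tail} with $K=n$.
\end{proof}

The same argument with $K=M$ shows that the distance condition alone holds for
all but a fraction $C\exp(-cn^{1/48})$ of the graphs.

\section{Reconstruction from the generalized spectrum}

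In this section the graph is unknown, and only $f$ and $g$ are given.

\begin{theorem}\label{recon}
(a) Given the generalized spectrum of a controllable graph $G$, one can compute
$\kappa=\kappa(G)$ in deterministic polynomial time. In deterministic time
$\kappa^{O(\log\kappa)}n^{O(1)}$ one can then compute at most
$\kappa^{2\log_2\kappa}$ Gram matrices of order $n$ and bit size $n^{O(1)}$ with
the following property. Given an orthonormal basis for each of these lattices
that has one, all graphs with this generalized spectrum are obtained, up to
isomorphism, in polynomial time per lattice.

(b) All but a fraction $C\exp(-cn^{1/48})$ of the graphs on $n$ vertices can be
recovered from their generalized spectrum in randomized time $2^{n/2+o(n)}$.

(c) With an oracle that finds an orthonormal basis of any lattice isometric to
$\Z^n$, almost all graphs can be recovered in deterministic polynomial time.
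\end{theorem}

The main step is to take the square root of an ideal without factoring its norm.
A \emph{chain ring} is a finite commutative local ring whose ideals are the
powers of one principal ideal $(\pi)$. Suppose that $D$ is a product of chain
rings of even lengths. Let $D^{1/2}$ be the ideal that equals $(\pi^{\ell/2})$ in
each factor of length $\ell$. The next lemma is in the spirit of Buchmann and
Lenstra \cite{BL}; see \cite{vG} for roots of ideals in orders.

\begin{lemma}\label{root}
Given the additive group and multiplication table of such a ring $D$, the ideal
$D^{1/2}$ can be computed in deterministic time polynomial in $\log|D|$.
\end{lemma}

\begin{proof}
Let $D\ne0$. We first find a non-zero proper ideal $I$. Let
$1<a_1\mid\dots\mid a_r$ be the invariant factors of the additive group. If
$a_1\ne a_r$, take $I=a_1D$. Otherwise $D$ is free of rank $r$ over $\Z/a$, where
$a=a_1$.

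Suppose that a prime $p\le r$ divides $a$. If $pD\ne0$, take $I=pD$. If $pD=0$,
take the kernel of the linear map $x\mapsto x^{p^r}$. This is the nilradical,
which is non-zero because the lengths are even.

If no such prime exists, then $\Tr(1)=r\ne0$ in $\Z/a$. So the radical of the
trace form is a proper ideal, and we take it if it is non-zero. If it is zero,
then $D/pD$ is reduced for every $p\mid a$. Each local factor at $p$ then has
maximal ideal $(p)$, and its length is the exponent of $p$ in $a$. Hence $a$ is a
perfect square, and we take $I=\sqrt a\,D$.

Now put $I_0=I\cap\Ann I$. If $I_0=0$, then $I$ is zero or everything in each
factor. So $D=D/I\times D/\Ann I$, and we treat the two smaller rings separately.

If $I_0\ne0$, then in a factor of length $\ell$ we have $I_0=(\pi^j)$ with
$\ell/2\le j\le\ell$, and $\Ann I_0=(\pi^{\ell-j})$. The ring
$D'=D/(I_0:\Ann I_0)$ has even local lengths $2j-\ell$ and is smaller than $D$.
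Compute $(D')^{1/2}$ recursively. Its preimage in $D$ is locally
$(\pi^{j-\ell/2})$, and multiplying this by $\Ann I_0$ gives $D^{1/2}$.

Each step splits a ring or replaces it by a proper quotient. So there are
$O(\log|D|)$ steps, and each takes polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recon}]
(a) On $V=\Q[t]/(f)$ define
\[
\langle a,b\rangle=\Tr_{V/\Q}(gab/f').
\]
The partial fraction expansion of $g/f=e^T(tI-A)^{-1}e$ shows that
$\langle a,b\rangle=e^Ta(A)b(A)e$. So $a\mapsto a(A)e$ is an isometry
$V\to\Q^n$. It takes $1$ to $e$, multiplication by $t$ to $A$, and
$L_0=\Z[t]/(f)$ to $W\Z^n$. Let $L\subset V$ correspond to $\Z^n$. Then
$L_0\subset L\subset L_0^*$, and our task is to find $L$.

By Euler's formula, $L_0$ is self-dual for $\Tr(ab/f')$. Hence $L_0^*=g^{-1}L_0$,
and multiplication by $g$ identifies $L_0^*/L_0$ with the finite ring
\[
D=\Z[t]/(f,g).
\]
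The module $X=L/L_0$ is an ideal of $D$, with quotient $Y$. So
$|D_\m|=|X_\m|^2$ for every $\m$.

Write $D=D_{\rm c}\times D_{\rm r}$, where $D_{\rm c}$ collects the critical
factors. Write $|D|=2^ab$ with $b$ odd, and put $k=\lceil\log_2|D|\rceil$. As in
\eqref{formula},
\[
D_{\rm r}=\bigl(b,(f')^k,(g')^k\bigr)\cap\bigl(2^a,\delta^k\bigr),\qquad
D_{\rm c}=\Ann D_{\rm r}.
\]
Both ideals are computable in polynomial time, and $|D_{\rm c}|=\kappa^2$.

By Lemma \ref{dvr}, each factor $D_\m$ of $D_{\rm r}$ is a chain ring. Its ideal
$X_\m$ has half its length. Hence $X\cap D_{\rm r}=D_{\rm r}^{1/2}$, which Lemma
\ref{root} computes. The other part, $X\cap D_{\rm c}$, is one of at most
$\kappa^{2\log_2\kappa}$ subgroups of order $\kappa$. This gives our list of
lattices, with bases in Hermite normal form. Any graph with the same $(f,g)$ is
controllable and has its lattice on the same list.

Given an orthonormal basis $v_1,\dots,v_n$ of a listed lattice, try to choose
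signs so that $\langle v_i,1\rangle=1$ for all $i$. If this is possible and
$(\langle v_i,tv_j\rangle)$ is an adjacency matrix, output it. In this basis, $1$
is the all-one vector and $t$ is the output matrix, so the output has the
polynomials $f$ and $g$. An orthonormal basis of a lattice is unique up to order
and signs, so every graph with these polynomials is found.

(b) Apply Theorem \ref{tail} with $K=M$, and the remark that ends Section 7. For
all but the stated fraction of graphs, $G$ is DGS and the list has
$\exp(O(n^{1/4}))$ members. Run the algorithm of Theorem \ref{zlip} on each
integral member, stop it at its time bound, and verify its output.

(c) Apply Theorem \ref{tail} with $K=\exp(\sqrt{\log n})$, for which
$K^{O(\log K)}=n^{O(1)}$. Use (a) and Theorem \ref{density}, and verify each
answer of the oracle.
\end{proof}

\section{Concluding remarks and open problems}

We have shown that for almost every graph a proof of the DGS property can be
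found in polynomial time. We have also shown that recovering a typical graph from
its generalized spectrum reduces to the lattice isomorphism problem for $\Z^n$.
The exponents $1/6$ and $1/48$ have not been optimized.

Two older problems are not settled here. Haemers' conjecture for the adjacency
spectrum alone remains open; in that setting the orthogonal matrices need not be
rational. The density of $\mathcal F_n$ also remains unknown. A large square
factor of $\det W$ need not come from a critical ideal, so our criterion avoids
this question without answering it.

We end with two questions.

\medskip\noindent\textbf{Problem 1.} Does Theorem \ref{tail} hold with a bound
$CK^{-c}$? This would give, for each fixed $a$, a polynomial-time certificate for
all but a fraction $n^{-a}$ of the graphs.

\medskip\noindent\textbf{Problem 2.} Can almost all graphs be recovered from
their generalized spectrum in polynomial time without an oracle? The lattices of
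Section 8 come with the short vector $e$ and the small symmetric operator $A$. We
do not know whether these help in finding an orthonormal basis.

\begin{thebibliography}{99}
\small
\bibitem{BGPS} H. Bennett, A. Ganju, P. Peetathawatchai, N. Stephens-Davidowitz,
Just how hard are rotations of $\Z^n$? Algorithms and cryptography with the
simplest lattice, EUROCRYPT 2023.
\bibitem{BL} J. A. Buchmann, H. W. Lenstra, Approximating rings of integers of
number fields, J. Th\'eor. Nombres Bordeaux 6 (1994) 221--260.
\bibitem{DH} E. R. van Dam, W. H. Haemers, Which graphs are determined by their
spectrum?, Linear Algebra Appl. 373 (2003) 241--272.
\bibitem{Du} L. Ducas, Provable lattice reduction of $\Z^n$ with blocksize $n/2$,
Des. Codes Cryptogr. 92 (2024).
\bibitem{vG} D. M. H. van Gent, On canonical roots of fractional ideals,
arXiv:2607.19135.
\bibitem{GWW} S. Guo, W. Wang, W. Wang, Primary decomposition theorem and
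generalized spectral characterization of graphs, arXiv:2504.12932.
\bibitem{KB} R. Kannan, A. Bachem, Polynomial algorithms for computing the Smith
and Hermite normal forms of an integer matrix, SIAM J. Comput. 8 (1979) 499--507.
\bibitem{LVW} N. Lvov, A. Van Werde, On the satisfaction frequency of spectral
characterization conditions, arXiv:2603.26932.
\bibitem{NW} H. H. Nguyen, M. M. Wood, Local and global universality of random
matrix cokernels, Math. Ann. (2025).
\bibitem{OT} S. O'Rourke, B. Touri, On a conjecture of Godsil concerning
controllable random graphs, SIAM J. Control Optim. 54 (2016) 3347--3378.
\bibitem{TV} T. Tao, V. Vu, Random matrices have simple spectrum, Combinatorica
37 (2017) 539--553.
\bibitem{VW} A. Van Werde, Finding all cospectral mates over a number field,
arXiv:2608.12410.
\bibitem{W13} W. Wang, Generalized spectral characterization of graphs:
revisited, arXiv:1309.6090.
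\bibitem{W17} W. Wang, A simple arithmetic criterion for graphs being determined
by their generalized spectra, J. Combin. Theory Ser. B 122 (2017) 438--451.
\bibitem{WW} W. Wang, W. Wang, Haemers' conjecture: an algorithmic perspective,
arXiv:2207.10540.
\bibitem{WWZ} W. Wang, W. Wang, F. Zhu, An improved condition for a graph to be
determined by its generalized spectrum, arXiv:2110.09404.
\bibitem{WX} W. Wang, C.-X. Xu, A sufficient condition for a family of graphs
being determined by their generalized spectra, European J. Combin. 27 (2006)
826--840.
\bibitem{Wo} M. M. Wood, The distribution of sandpile groups of random graphs,
J. Amer. Math. Soc. 30 (2017) 915--958.
\bibitem{X} Z. Xiang, Almost all graphs are determined by their generalized
spectrum, arXiv:2610.11047.
\end{thebibliography}

\end{document}
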